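\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{\normalfont\scshape Theorem}
\newtheorem{corollary}[theorem]{\normalfont\scshape Corollary}
\newtheorem{lemma}{\normalfont\scshape Lemma}[section]
\newtheorem{proposition}[lemma]{\normalfont\scshape Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{\normalfont\scshape Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\jw}{\langle w\rangle}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}

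\begin{document}

\title[Large-amplitude solutions to nonlinear VFP in a domain]{Large-amplitude weakly inhomogeneous solutions to a nonlinear Vlasov--Fokker--Planck equation in a domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nonlinear Vlasov--Fokker--Planck equation with collision frequency equal to the density is studied in a bounded domain with specular reflection. A global solution which relaxes exponentially to equilibrium is constructed for every bounded datum that is close to a radial homogeneous profile in a norm of negative order. The admissible distance is a negative power of the amplitude. The datum may be large, rapidly oscillating, and zero on large sets, and the profile needs no regularity. It is also shown that bounded non-degenerate solutions of any size are unique, without any continuity of the datum, and that uniformly bounded ones with the invariants of the standard Maxwellian converge to it exponentially. The main tools are an averaging estimate which gains a power of time and a De Giorgi lemma which does not assume ellipticity.
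\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The model and problem}

Let $\Omega\subset\R^d$ be a bounded connected $C^{1,1}$ domain with outward normal $n_x$. Put $\cO=\Omega\times\R^d$ and $\mathscr V_xv=v-2(n_x\cdot v)n_x$. We study
\begin{equation}\label{main}
\begin{cases}
\p_tf+v\cdot\nabla_xf=\rho\,\nabla_v\cdot\big(\theta\nabla_vf+(v-j/\rho)f\big)&\text{in }\R_+\times\cO,\\
f(t,x,v)=f(t,x,\mathscr V_xv)&\text{for }x\in\p\Omega,\\
f|_{t=0}=f_0,
\end{cases}
\end{equation}
where
\[
U[f]=(\rho,j,E)=\int_{\R^d}(1,v,|v|^2)f\dd v,\qquad p=\rho\theta=\frac1d\Big(E-\frac{|j|^2}{\rho}\Big),
\]
with $p=0$ where $\rho=0$. The equation is quasilinear, and its diffusion coefficient $p$ vanishes in vacuum.

Song \cite{Song} constructed exponentially relaxing global solutions under three hypotheses. The datum is close in a weighted $L^\infty$ norm to a radial profile $g_0(v)$; this profile belongs to a weighted $W^{2,\infty}$ space; and the datum has the conserved quantities of the standard Maxwellian. Uniqueness was left open there. We replace pointwise closeness by closeness in the weak topology, remove the other two hypotheses, and prove uniqueness.

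\subsection{Notations and main results}

We write $\cT=\p_t+v\cdot\nabla_x$, $\Omega^T=(0,T)\times\Omega$ and $\cO^T=(0,T)\times\cO$. The symbols $\nabla,\Delta,\p^\alpha$ act on the velocity. For a triple $A=(p,\rho,j)$ of functions of $(t,x)$, set
\[
Q_Au=\nabla\cdot\big(p\nabla u+(\rho v-j)u\big).
\]
This is linear in $A$, and \eqref{main} reads $\cT f=Q_{A[f]}f$. With $\jv=(1+|v|^2)^{1/2}$, we use the norms
\[
\|u\|_m=\|\jv^mu\|_{L^\infty(\cO)},\qquad
\|u\|_*=\sup\Big\{\iint_\cO u\phi:\ |\phi|\le1,\ \operatorname{Lip}\phi\le1\Big\}.
\]
Throughout, $m>d+2$. Note that $\|u\|_*\le\|u\|_{L^1}$, and that $\|\cdot\|_*$ metrizes weak convergence on bounded sets of $\|\cdot\|_m$.

A \emph{test function} is a compactly supported Lipschitz function on $[0,T)\times\overline\cO$, with $\nabla^2\phi$ bounded, which is invariant under $\mathscr V_x$ on $\p\Omega$. Equations in $\cO$ are understood in duality with test functions. This encodes specular reflection.

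A \emph{solution} of \eqref{main} is nonnegative and weakly-$*$ continuous in time, with $\|f_t\|_m$ locally bounded in $t$. An \emph{energy solution}, of this or of a linear equation, has $\nabla f$ square integrable on $(0,T')\times\Omega\times B_R$ for all $T'<T$ and $R<\infty$. An energy solution of \eqref{main} is \emph{non-degenerate} if $\rho$ has a positive lower bound on each compact time interval. The same then holds for $p$, because
\begin{equation}\label{prho}
p\ge c_d\,\rho^{1+2/d}\|f\|_{L^\infty}^{-2/d}.
\end{equation}

Let $\mathcal R_\Omega$ be the space of fields $b(x)=Bx+b_0$, with $B$ skew-symmetric, which are tangent to $\p\Omega$. Let $\cI$ be the span of $1$, $|v|^2$ and the functions $b(x)\cdot v$, $b\in\mathcal R_\Omega$. Testing with radial cutoffs shows that the \emph{invariants} $\iint f_t\varphi$, $\varphi\in\cI$, are conserved. An \emph{equilibrium} is an integrable function $e^\varphi$ with $\varphi\in\cI$. It is a stationary solution, and it is determined by its invariants, since the exponential is strictly increasing. We write $\mu=(2\pi)^{-d/2}e^{-|v|^2/2}$. Finally, we will refer to the condition
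\begin{equation}\tag{N}
f_0\ge\kappa\ \text{ on }\ \Omega\times\{r_1<|v|<r_2\}\quad\text{for some }\kappa>0,\ 0<r_1<r_2 .
\end{equation}

\begin{theorem}\label{T1}
Let $m>d+2$ and $K\ge1$. There are $\lambda=\lambda(\Omega,m)>0$ and $N,C$ depending on $\Omega,m,K$ with the following property. Let $g_0(v)\ge0$ be radial, with $\rho[g_0]=1$, $E[g_0]=d$ and $\|g_0\|_{m+1}\le K$. Let $M\ge2$, and let $f_0\ge0$ satisfy
\begin{equation}\label{hyp}
\|f_0\|_m\le M,\qquad\|f_0-g_0\|_*\le M^{-N}.
\end{equation}
Then there are an equilibrium $\cM$ with the invariants of $f_0$ and a global solution of \eqref{main} such that
\begin{equation}\label{decay}
\|f_t-\cM\|_m\le CMe^{-\lambda t}\qquad\text{for all }t\ge0.
\end{equation}
The solution is non-degenerate for $t\ge1$. Under \textup{(N)} it is non-degenerate for $t\ge0$, and if in addition $m>d+3$, it is the only energy solution with datum $f_0$.
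\end{theorem}

\begin{remark}
Any nonzero radial profile can be normalized as above by rescaling, which dilates $\Omega$. The nonnegative data of \cite{Song} satisfy \eqref{hyp} and (N), with $\cM=\mu$. So that theorem's existence statement is contained in Theorem \ref{T1}. Condition \eqref{hyp} also holds for $f_0=F(x/\ve,v)$ with $\ve\le M^{-N'}$, where $N'=N'(\Omega,m,K)$ and $F\ge0$ is any function, periodic in its first variable, with $\|F\|_m\le M$ and cell average $g_0$. Such a datum may vanish on most of $\Omega$, and its density and temperature need not be close to constants.
\end{remark}

\begin{remark}\label{Rexp}
Suppose also that $f_0\le Ce^{-a\jv^\tau}$ for some $a>0$ and $\tau\in(0,2]$. Let $\gamma>0$, with $\gamma<1/(2\theta[\cM])$ if $\tau=2$. Then $|f-\cM|\le Ce^{-\lambda t-\gamma\jv^\tau}$ for all large $t$; see Section \ref{Sexp}. This gives the asymptotic decay in the exponential weights of \cite{Song}.
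\end{remark}

Theorem \ref{T1} rests on the next three results. The first two are a priori estimates, whose constants do not depend on the lower bound of the density.

\begin{theorem}\label{T2}
Let $d+2<\ell<m$, $K\ge1$ and $\ve>0$. There are $N,C$ and $T\ge1$ such that every non-degenerate solution on $[0,T^*)$, with data as in Theorem \ref{T1}, satisfies $\|f_t\|_m\le CM$ for $t<\min(T,T^*)$. If $T^*>T$, then $\rho\ge1/2$ on $[1,T]$ and $\|f_T-\mu\|_\ell\le\ve$.
\end{theorem}

\begin{theorem}\label{T3}
Let $d+2<\ell\le m$. There are $\ve_0,\lambda,C>0$ such that every non-degenerate solution on $[0,T^*)$ with $\|f_0-\mu\|_\ell\le\ve_0$ satisfies
\[
\rho\ge1/2,\qquad\|f_t-\cM\|_m\le Ce^{-\lambda t}\|f_0-\cM\|_m,
\]
where $\cM$ is an equilibrium with the invariants of $f_0$ and $\|\cM\|_m\le C$.
\end{theorem}

\begin{theorem}\label{T4}
Let $m>d+3$. Two non-degenerate solutions with the same datum coincide on their common interval of existence.
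\end{theorem}

Theorem \ref{T4} requires neither smallness nor continuity. Its proof uses the sign of the solutions only through the lower bounds on $\rho$ and $p$. It therefore gives uniqueness of the solutions of \cite{Song} for every exponential weight, and for polynomial weights of order above $d+3$.

\begin{corollary}\label{C5}
Let $f$ be a global non-degenerate solution with the invariants of $\mu$. If $\sup_t\|f_t\|_m<\infty$, then $\|f_t-\mu\|_m\le Ce^{-\lambda t}$.
\end{corollary}

\begin{remark}
Global existence for arbitrary bounded data is not proved here. For non-degenerate solutions with the invariants of $\mu$, Corollary \ref{C5} reduces relaxation to a uniform upper bound. We also leave open uniqueness for $d+2<m\le d+3$ and for data with vacuum. The constants in Theorem \ref{T3} come from compactness and are not explicit.
\end{remark}

\begin{proof}[Proof of Theorem \ref{T1}]
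Fix $\ell=(m+d+2)/2$. Assume first that $f_0$ has a positive lower bound on each bounded subset of $\cO$. Iterating Lemma \ref{Lloc} gives a non-degenerate solution on some interval $[0,T^*)$, whose norm is unbounded if $T^*<\infty$. Theorem \ref{T2} with $\ve=\ve_0$, followed by Theorem \ref{T3}, gives $T^*=\infty$, the estimate \eqref{decay}, and $\rho\ge1/2$ for $t\ge1$.

In general, enlarge $N$ and apply this to $f_0+n^{-1}e^{-|v|^2}$. By the compactness recalled in Section \ref{Scomp}, a subsequence of the solutions $f^n$ converges to a solution $f$. The equilibria converge too, and \eqref{decay} passes to the limit. On time intervals where $\rho[f^n]$ is bounded below uniformly in $n$, the energy estimate bounds $\nabla f^n$ in $L^2$, so $f$ is non-degenerate there. This covers $t\ge1$, and under (N) it covers $[0,1]$ by Lemma \ref{Lann}. By that lemma every energy solution is non-degenerate under (N), so Theorem \ref{T4} applies.
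\end{proof}

\subsection{Strategy of proof and review of the literature}

\subsubsection{A brief review}
For \eqref{main}, the closest work is \cite{Song}, whose division into a finite-time stage and a close-to-Maxwellian stage we keep. Perturbations of a Maxwellian in Sobolev spaces are treated in \cite{LY}. The large-data weak solutions of \cite{CS} require a bounded collision frequency. The weakly inhomogeneous regime originates with the Boltzmann equation \cite{AEP,GL}, for which large amplitudes with small integral norms are also known \cite{DHWY}.

For the Landau equation, solutions near equilibrium in a domain are constructed in \cite{CM,GHJO}; see \cite{KGH,OW} for uniqueness in perturbative settings. Uniqueness for large Landau solutions is known for H\"older data \cite{HST}, under weaker moduli of continuity \cite{HW}, and for uniformly continuous solutions \cite{Wang}. Conditional relaxation results related to Corollary \ref{C5} appear in \cite{CM} and, for other nonlinear Fokker--Planck models, in \cite{CKS}. Both assume a lower bound on the density that is uniform in time.

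\subsubsection{The weakly inhomogeneous regime}
Two solutions interact through the term $(p[f]-p[g])\Delta g$. For bounded data $\Delta g$ has size $1/t$, which is not integrable. However, $p[f]-p[g]$ is controlled by velocity averages, and on $(0,T)$ these are smaller than $f-g$ by a factor $T^\gamma$ (Lemma \ref{Lav}). This gives stability in $L^2$.

To pass to $L^\infty$ we need De Giorgi's method without a lower bound on $p$. Where $p[f]$ is small, the function $g-f$ has a large velocity average, and averaging controls the size of that set (Lemma \ref{LDG}). The use of Kolmogorov's kernel in such iterations goes back to \cite{PP}; see also \cite{GIMV}. The boundary is handled by the mirror extension of \cite{GHJO,DGY,Zhu}.

\subsubsection{The close-to-Maxwellian regime and uniqueness}
Decay follows from a compactness argument in the spirit of \cite{Des,Guo}. Uniqueness combines Lemma \ref{Lav} with a gradient bound for coefficients that are only measurable in time. The relevance of such bounds to uniqueness was recognized in \cite{HW}; see \cite{BB,DY} for the general theory. The gradient bound loses velocity weights, and we recover them by an $L^q$ estimate with large $q$.

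\section{Preliminaries}

\subsection{Mirror extension and the linear equation}

Near a boundary point write $\Omega=\{x_d>\varphi(x')\}$, put $\nu=(-\nabla_{x'}\varphi,1)$, and fix a mollifier $\varrho$ on $\R^{d-1}$. Define
\[
\Phi(y)=(y',\varphi(y'))+|y_d|\int\nu(y'-|y_d|z)\varrho(z)\dd z .
\]
Integration by parts in $z$ shows that $L=D\Phi$ is Lipschitz on each closed half-space. Each half of a small ball is mapped diffeomorphically onto the same relative neighbourhood in $\overline\Omega$. On $\{y_d=0\}$ the last column of $L$ is $\pm\nu$ and the other columns are tangent. Hence the one-sided limits satisfy $L^-=\mathscr V_xL^+$, and $|\det L|$ and $L^TL$ are Lipschitz across $\{y_d=0\}$.

Put $\wt u(t,y,w)=u(t,\Phi(y),L(y)w)$, so that $\nabla_v$ becomes $L^{-T}\nabla_w$. If $\cT u=H$, then in the sense of distributions on the whole ball
\begin{equation}\label{mirror}
\cT\wt u=\wt H+\Gamma\cdot\nabla_w\wt u,\qquad\Gamma=L^{-1}D^2\Phi[w,w],
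\end{equation}
where $D^2\Phi$ is computed on each half. Indeed, for $\phi\in C_c^\infty$, transport $\phi/|\det L|^2$ to $\cO$ from each half and add the two functions. The sum is a test function, and a change of variables gives \eqref{mirror}. The same argument applies to inequalities. We cover $\overline\Omega$ by finitely many such \emph{charts}, including interior ones with $\Phi=\mathrm{id}$.

Let $u$ be an energy solution of $\cT u=\nabla\cdot F+S$ with $F,S\in L^2_{\rm loc}$. Then $u\in C_tL^2_{\rm loc}$, and for $\beta$ with bounded second derivatives
\[
\cT\beta(u)=\nabla\cdot(\beta'(u)F)-\beta''(u)\nabla u\cdot F+\beta'(u)S .
\]
In the whole space this is the usual chain rule, proved by mollification, and \eqref{mirror} reduces the general case to that one. It holds for vector-valued $u$ as well.

\begin{lemma}\label{Llin}
Let $A$ be bounded with $p,\rho\ge0$, and let $u$ be an energy solution of $\cT u=Q_Au+S$.
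\begin{enumerate}
\item If $u_+\in L^2(\cO^T)$, $u_0\le0$, and $S\le0$ on $\{u>0\}$, then $u\le0$.
\item If $u\in L^2(\cO^T)$ and $\ell>d$, then $\|u_t\|_\ell\le z(t)$, where
\[
z'=C\|A(t)\|_{L^\infty}z+\|S_t\|_\ell,\qquad z(0)=\|u_0\|_\ell .
\]
\item Let $u\ge0$, $S=0$, $|A|\le\Lambda$ and $\sigma>0$. If $u_0\ge\kappa$ where $\log\jv\in(\alpha,\alpha+3\sigma)$, then $u\ge\kappa/2$ where $\log\jv\in(\alpha+\sigma,\alpha+2\sigma)$, for $t\le c\min(\sigma,\sigma^2)/\Lambda$.
\end{enumerate}
If $\inf p>0$ and $S=0$, each datum in $L^2(\cO)$ has a unique energy solution in $L^2(\cO^T)$.
\end{lemma}

\begin{proof}
For (1), test the equation for $u_+^2$ with $\chi(|v|/R)^2$, let $R\to\infty$, and use Gr\"onwall's lemma. For (2), compare $\pm u$ with $z(t)\jv^{-\ell}$, using
\begin{equation}\label{weight}
Q_A\jv^{-\ell}=\big((d-\ell)\rho+O(|A|/\jv)\big)\jv^{-\ell}.
\end{equation}
For (3), take a cutoff $\chi$ supported in $(0,3)$ and equal to $1$ on $[1,2]$. The function
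\[
\kappa\Big[\chi\Big(\frac{\log\jv-\alpha}\sigma\Big)-\frac{C\Lambda t}{\min(\sigma,\sigma^2)}\Big]
\]
is a subsolution where it is positive, so (1) applies.

Existence follows from Lions' theorem \cite[Chap.~III]{Lions} in $L^2_{t,x}H^1_v$. After multiplication by $e^{-Ct}$, the bilinear form is coercive on test functions, because the boundary term vanishes by symmetry. Uniqueness follows from (1).
\end{proof}

The norms $\|u_t\|_\ell$ are lower semicontinuous in $t$, and (2) excludes upward jumps. This justifies the continuity arguments below.

\subsection{Compactness, non-degeneracy and local existence}\label{Scomp}

We recall the velocity averaging lemma \cite{DLM}. If $u^n$ and $G^n_\alpha$ are bounded in $L^2_{\rm loc}$ and $\cT u^n=\sum_{|\alpha|\le2}\p^\alpha G^n_\alpha$, then $\int u^n\phi(v)\dd v$ is relatively compact in $L^2_{\rm loc}$ for every $\phi\in C_c^\infty$.

Suppose also that $\|u^n_t\|_m$ is bounded. Along a subsequence, $u^n_t\rightharpoonup u_t$ for every $t$, and $U[u^n]\to U[u]$ in $L^2$ and almost everywhere. If $\nabla u^n$ is bounded in $L^2_{\rm loc}$, then $u^n\to u$ in $L^2$. If $u^n\ge0$, then $A[u^n]\to A[u]$ almost everywhere; on the vacuum set of $u$ this follows from $0\le p\le E/d$. In particular, limits of bounded sequences of solutions are solutions.

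\begin{lemma}\label{Lann}
Under \textup{(N)}, every energy solution of \eqref{main} on $[0,T]$ satisfies $\rho\ge c>0$. The constant depends only on $d,m,\kappa,r_1,r_2,T$ and $\sup_t\|f_t\|_m$.
\end{lemma}

\begin{proof}
By Lemma \ref{Llin}(3) and \eqref{prho}, $\rho$ and $p$ are bounded below on some interval $[0,t_0]$. For $s>0$ put
\[
z=(|v|^2-r_1^2)(r_2^2+st-|v|^2),\qquad\phi=\kappa'e^{-Bt}z_+^3,
\]
with $\kappa'$ so small that $\phi(0)\le f_0$. On $[0,t_0]$,
\[
\p_t\phi-Q_{A[f]}\phi\le\kappa'e^{-Bt}z_+\big(-Bz^2+Cz-6p|\nabla z|^2\big).
\]
Since $\nabla z\ne0$ on $\{z=0\}$, this is nonpositive for large $B$. Thus $f_{t_0}$ is bounded below for $v$ in any given compact subset of $\{|v|>r_1\}$. Lemma \ref{Llin}(3), with $\sigma$ large, covers $[t_0,T]$.
\end{proof}

\begin{lemma}\label{Lloc}
Let $\|f_0\|_m\le M$, and let $f_0$ have a positive lower bound on each bounded subset of $\cO$. Then there is a non-degenerate solution on $[0,c/M]$, which retains such lower bounds.
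\end{lemma}

\begin{proof}
Let $T=c/M$, and consider the closed convex subset $\{|A|\le C_0M,\ \rho\ge0,\ p\ge c_0\}$ of $L^2(\Omega^T)$. For $A$ in this set, solve $\cT u=Q_Au$ with datum $f_0$. Lemma \ref{Llin} gives $u\ge0$ and $\|u_t\|_m\le2M$. Part (3), with $\alpha=-3\sigma/2$ and $\sigma$ large, gives lower bounds on bounded sets which do not depend on $c_0$. By \eqref{prho}, the map $A\mapsto A[u]$ preserves the set for suitable $C_0,c,c_0$. It is compact by averaging, and continuous by uniqueness for the linear problem. Schauder's theorem gives a fixed point.
\end{proof}

\subsection{Averaging on short time intervals}

Let $P_s$ be the solution operator of $(\cT-\Delta)u=0$ on $\R^{2d}$. Its kernel is
\[
c_ds^{-2d}\exp\Big(-\frac{|v-v'|^2}{4s}-\frac3{s^3}\Big|x-x'-\frac s2(v+v')\Big|^2\Big),
\]
so that $\|P_s\|_{L^2\to L^\infty}\le Cs^{-d}$ and $\|P_s\p^\alpha\|_{L^q\to L^q}\le Cs^{-|\alpha|/2}$. Set
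\[
\cS_sG(t)=\int_0^sP_\sigma G(t-\sigma)\dd\sigma,\qquad J_r=(1-r^2\Delta)^{-1}.
\]

\begin{lemma}\label{LKol}
For $0<s\le1$, $|\alpha|\le2$ and $2\le q<\infty$, with norms on $\R^{1+2d}$,
\begin{align}
\|\cS_s\p^\alpha G\|_{L^2}&\le Cs^{1-|\alpha|/2}\|G\|_{L^2},\label{Ka}\\
\|J_1\cS_s\p^\alpha G\|_{L^q}&\le C_q\,s^{1/(2q)}\|G\|_{L^q}.\label{Kb}
\end{align}
\end{lemma}

\begin{proof}
Let $(\eta,\xi)$ be dual to $(x,v)$, and put $\zeta=\xi+\sigma\eta$. Then $\widehat{P_\sigma G}(\eta,\xi)=e^{-\Theta}\widehat G(\eta,\zeta)$, where
\[
\Theta=\int_0^\sigma|\xi+\sigma'\eta|^2\dd\sigma'\ge c\sigma\big(|\xi|^2+|\zeta|^2+\sigma^2|\eta|^2\big).
\]
The integral $\int_0^1|\zeta|^2e^{-\Theta}\dd\sigma$ is uniformly bounded, both at fixed $(\eta,\xi)$ and at fixed $(\eta,\zeta)$. Schur's test gives \eqref{Ka} for $|\alpha|=2$. The other cases follow from the kernel bound.

For \eqref{Kb}, consider the part of the operator with $s/2<\sigma<s$. Its norm on $L^\infty$ is at most $C$. By the Cauchy--Schwarz inequality, the square of its norm on $L^2$ is at most
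\[
Cs\sup_{\eta,\zeta}\ \langle\zeta\rangle^4e^{-cs|\zeta|^2}\int_{s/2}^s\langle\zeta-\sigma\eta\rangle^{-4}\dd\sigma .
\]
If $s|\eta|\le|\zeta|/2$, the integral is at most $Cs\langle\zeta\rangle^{-4}$. Otherwise it is at most $C\min(s,|\eta|^{-1})\le Cs\langle\zeta\rangle^{-1}$. The norm on $L^2$ is therefore at most $Cs^{1/4}$. Interpolate, and sum over the dyadic parts.
\end{proof}

We also need a bound for weakly small data. Let $\|h_0\|_m\le M$ and $\|h_0\|_*\le\delta\le1\le M$. Let $\chi$ be a cutoff in a chart, or in $\cO$, supported in $|w|\le2R$ and with Lipschitz constant at most $CR$. Testing $h_0$ against the kernel gives $|P_t(\chi\wt h_0)|\le CR^Ct^{-C}\delta$. The $L^1$ and $L^2$ norms of this function are at most $CM$. Interpolating and integrating in time, we get
\begin{equation}\label{init}
\|P_t(\chi\wt h_0)\|_{L^2((0,1)\times\R^{2d})}\le CMR^C\delta^c .
\end{equation}

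\begin{lemma}\label{Lav}
Let $2\le q<\infty$ and $k>d+2-d/q$. There is $\gamma>0$ such that, if $T\le1$, $\cT h=\sum_{|\alpha|\le2}\p^\alpha G_\alpha$ and $h_0=0$, then
\[
\|U[h]\|_{L^q(\Omega^T)}\le CT^\gamma\Big(\|\jv^kh\|_{L^q(\cO^T)}+\sum_\alpha\|G_\alpha\|_{L^q(\cO^T)}\Big).
\]
If $q=2$ and $h_0$ is as in \eqref{init}, the same holds with the additional term $CMT^{-C}\delta^c$.
\end{lemma}

\begin{proof}
Let $X$ denote the sum in parentheses. In a chart put $V=\chi(y)\chi_0(w/R)\wt h$, where $\chi_0=1$ on $B_1$ and $\chi_0$ is supported in $B_2$. By \eqref{mirror}, $(\cT-\Delta)V=\sum\p^\alpha G'_\alpha$ with $\|G'_\alpha\|_{L^q}\le CR^2X$. Extending $G'_\alpha$ by zero in time, we have
\[
V=P_tV(0)+\cS_T\sum\p^\alpha G'_\alpha\qquad\text{on }(0,T).
\]
The components of $U[h]$ are combinations, with bounded coefficients, of the moments $\int w^\beta\wt h\dd w$ with $|\beta|\le2$. The part of these moments removed by the velocity cutoff has norm at most $CR^{d+2-d/q-k}X$. The remaining part is
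\[
\int w^\beta V\dd w=\int(1-\Delta)\big(w^\beta\chi_0(w/2R)\big)\,J_1V\dd w .
\]
By \eqref{Kb}, its norm is at most $CR^{d+4}T^{1/(2q)}X$, plus the initial term, which \eqref{init} controls. Take $R=T^{-c}$ with $c$ small, and sum over the charts.
\end{proof}

\subsection{Homogeneous solutions and local Maxwellians}

For $g_0$ as in Theorem \ref{T1}, define
\[
g_t(v)=\int\mu_\sigma(v-e^{-t}w)g_0(w)\dd w,\qquad\sigma=1-e^{-2t},
\]
where $\mu_\sigma$ is the centred Gaussian density with covariance $\sigma I$. This is a radial energy solution of \eqref{main}, with $A[g]=A_*:=(1,1,0)$. Splitting the integral at $|w|=e^t|v|/2$ gives
\[
|\nabla^ig|\le CK\sigma^{-i/2}\jv^{-m-1},\qquad i\le2 .
\]
Also $|g_t-\mu|\le Ce^{-t}$ for $t\ge1$. Consequently, for every triple $\psi$,
\begin{equation}\label{gbound}
|Q_\psi g|\le CK(1+t^{-1})|\psi|\jv^{-m},\qquad\|g_t-\mu\|_m\le CKe^{-ct}.
\end{equation}

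The next lemma is classical; compare \cite{Des}.

\begin{lemma}\label{Lclass}
Let $\varphi=a_0+b\cdot v+a_2|v|^2$, with locally bounded coefficients depending on $(t,x)\in(t_1,t_2)\times\Omega$. If $\cT\varphi=0$ in the interior, the coefficients are polynomials. If moreover $b\cdot n_x=0$ on $\p\Omega$, then $\varphi\in\cI$.
\end{lemma}

\begin{proof}
Comparing powers of $v$ gives
\[
\nabla_xa_2=0,\qquad\p_ta_2\,I+\nabla_x^{\rm sym}b=0,\qquad\p_tb+\nabla_xa_0=0,\qquad\p_ta_0=0 .
\]
Thus $b+x\,\p_ta_2$ is a rigid field at each time, and $b=b_0(x)-t\nabla_xa_0(x)$. This proves the first claim. If $b$ is tangent, integrating the trace of the second equation gives $\p_ta_2=0$. Then $b_0$ and $\nabla_xa_0$ belong to $\mathcal R_\Omega$. A gradient in $\mathcal R_\Omega$ is constant, hence zero since $\Omega$ is bounded.
\end{proof}

\section{On the weakly inhomogeneous regime}

\subsection{A De Giorgi lemma without ellipticity}

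\begin{lemma}\label{LDG}
There is $C_1=C_1(\Omega)$ with the following property. Let $\Lambda\ge2$ and $R,\ve^{-1},\tau^{-1}\in[1,\Lambda]$. Let $u$ be an energy solution of $\cT u=Q_Au+S$ on $(0,2\tau)$, with $p\ge0$ and $|A|,|u|,|S|\le\Lambda$ for $|v|\le2R$. Assume that, for almost every $(t,x)$,
\begin{equation}\label{alt}
p\ge\Lambda^{-1}\qquad\text{or}\qquad\int_{B_R}(u-\ve)_+\dd v\ge\Lambda^{-1}.
\end{equation}
If $\|u\|_{L^2(\Omega^{2\tau}\times B_{2R})}\le\Lambda^{-C_1}$, then $u\le\ve$ on $(\tau,2\tau)\times\Omega\times B_R$.
\end{lemma}

\begin{proof}
Set $\ve_n=\ve(1-2^{-n-1})$, $t_n=\tau(1-2^{-n})$, $R_n=R(1+2^{-n})$, and
\[
D_n=(t_n,2\tau)\times\Omega\times B_{R_n},\qquad Y_n=|D_n\cap\{u>\ve_n\}| .
\]
In this proof, $\lesssim$ allows a factor $\Lambda^{C(n+1)}$. We claim that
\begin{equation}\label{rec}
Y_{n+1}\lesssim Y_n^{1+1/(24d)}.
\end{equation}
Since $Y_0\le4\Lambda^{2-2C_1}$, this gives $Y_n\to0$ when $C_1$ is large. As $Y_{n+1}\le Y_n$, it suffices to prove \eqref{rec} when $0<Y_n\le\Lambda^{-C'(n+1)}$, with $C'$ as large as we wish.

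(Step 1: A subsolution.) Let $\zeta(t,|v|)$ be a cutoff equal to $1$ on $D_{n+1}$ and vanishing for $t\le t_n$ or $|v|\ge R_n$. Put $z=(u-\ve_n)_+$. Test the equation for $z^2$ with $\zeta^2$, and integrate the drift term by parts. This gives
\begin{equation}\label{cacc}
\sup_t\|\zeta z\|_{L^2}^2+\iiint p|\nabla(\zeta z)|^2\lesssim Y_n .
\end{equation}
The chain rule also gives
\[
\cT z\le p\Delta z+(\rho v-j)\cdot\nabla z+(d\rho u+S)\mathbf 1_{z>0}.
\]
In a chart, let $V=\chi(y)\wt{\zeta z}$. The sets $\{\chi=1\}$ are chosen to cover $\overline\Omega$. Since $p$ does not depend on $v$, all velocity derivatives can be moved outside, and
\[
(\cT-\Delta)V\le\sum_{|\alpha|\le2}\p^\alpha G_\alpha,\qquad\|G_\alpha\|_{L^2}^2\lesssim Y_n .
\]
Take $s=Y_n^{1/(4d)}$ and $r=s^{1/12}$. The operators $P_s$ and $J_r$ preserve positivity, so Duhamel's formula gives
\[
J_rV\le\beta+\cE,\qquad\beta=\sup_t\|P_sV(t)\|_{L^\infty},\qquad\cE=J_r\cS_s\sum\p^\alpha G_\alpha .
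\]
We have $\beta\lesssim s^{-d}Y_n^{1/2}=Y_n^{1/4}$. Since $\|J_rF\|_{L^2}\le r^{-2}\|J_1F\|_{L^2}$, estimate \eqref{Kb} gives $\|\cE\|_{L^2}\lesssim rY_n^{1/2}$.

(Step 2: The set $p\ge\Lambda^{-1}$.) At each $(t,y)$ we have $\|V-J_rV\|_{L^2_w}\le r\|\nabla V\|_{L^2_w}$. By \eqref{cacc}, the $L^2$ norm of $V-J_rV$ on this set is $\lesssim rY_n^{1/2}$. At the points counted by $Y_{n+1}$ where $\chi=1$, we have $V\ge\ve2^{-n-2}$. As $\beta$ is small, $|V-J_rV|+|\cE|\ge\ve2^{-n-3}$ there. By Chebyshev's inequality, these points have measure $\lesssim r^2Y_n$.

(Step 3: The set $p<\Lambda^{-1}$.) If $t>t_{n+1}$ and $\chi(y)=1$, then \eqref{alt} gives $\int V\dd w\ge c/\Lambda$. The operator $J_r$ is convolution with a probability density at scale $r\le1$. Hence
\[
\int_{|w|\le CR}J_rV\dd w\ge\frac c{2\Lambda}.
\]
As $\beta$ is small, $\|\cE(t,y,\cdot)\|_{L^2_w}\gtrsim1$. These points $(t,y)$ therefore have measure $\lesssim r^2Y_n$.

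Summing over the charts proves \eqref{rec}, because $r^2=Y_n^{1/(24d)}$.
\end{proof}

\subsection{The initial layer}

Let $f$ be as in Theorem \ref{T2}. After enlarging $N$ and $C$ we may assume $M\ge K$. In this subsection constants depend only on $\Omega,m,\ell$, and $\lesssim$ allows a factor $M^C$. Lemma \ref{Llin}(2) gives $\|f_t\|_m\le2M$ for $t\le c/M$.

Put $h=f-g$ and $\psi=A[f]-A_*$. Then
\begin{equation}\label{heq}
\cT h=Q_{A[f]}h+Q_\psi g .
\end{equation}
For $t\le c/M$ we have $|\psi|\lesssim|U[h]|$. This is clear where $\rho[f]\ge1/2$, and elsewhere $|U[h]|\ge1/2$.

\begin{proposition}\label{Player}
There are $C_2$ and $T_1=M^{-C}\le c/M$ with the following property. If $0<\eta\le1/2$, $\|h_0\|_*\le\delta:=(\eta/M)^{C_2}$ and $T^*>T_1$, then $\|h_{T_1}\|_\ell\le\eta$.
\end{proposition}

\begin{proof}
Fix $k\in(d/2+2,m-d/2)$, and let $y(t)=\|\jv^kh_t\|_{L^2}$. Then $y\lesssim1$.

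(Step 1: Three estimates.) Let $T\le c/M$ with $T<T^*$. The right side of \eqref{heq} has the form $\sum\p^\alpha G_\alpha$, with $\|G_\alpha(t)\|_{L^2}\lesssim y(t)$. Lemma \ref{Lav} gives
\begin{equation}\label{e1}
\|\psi\|_{L^2(\Omega^T)}\lesssim T^\gamma\|y\|_{L^2(0,T)}+T^{-C}\delta^c .
\end{equation}
Next, apply the weighted energy estimate to \eqref{heq}, discard the dissipation, and use \eqref{gbound}. For $0<s<t\le T$ this gives
\begin{equation}\label{e2}
y(t)\lesssim y(s)+\int_s^t\|\psi(\sigma)\|_{L^2(\Omega)}\frac{\mathrm d\sigma}\sigma .
\end{equation}

The third estimate converts weak smallness into strong smallness. Write
\[
(\cT-\Delta)h=\Delta\big((p[f]-1)f\big)+\nabla\cdot\big((\rho[f]v-j[f])f-vg\big).
\]
Take a cutoff $\chi$, compactly supported in $\cO$, equal to $1$ where $\operatorname{dist}(x,\p\Omega)>r$ and $|v|<1/r$. Then
\[
(\cT-\Delta)(\chi h)=\Delta\big(\chi(p[f]-1)f\big)+\sum_{|\alpha|\le1}\p^\alpha G_\alpha,\qquad\sup_t\|G_\alpha\|_{L^2}\lesssim r^{-C}.
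\]
The region $\chi\ne1$ contributes $\lesssim r^c$ to $y$. By \eqref{Ka} and \eqref{init},
\[
\|y\|_{L^2(0,T)}\lesssim r^cT^{1/2}+r^{-C}\big(\delta^c+\|\psi\|_{L^2(\Omega^T)}+T\big).
\]
Insert \eqref{e1} with $y\lesssim1$, and let $r$ be a small positive power of $T$. We obtain
\begin{equation}\label{e3}
\|y\|_{L^2(0,T)}\lesssim T^{1/2+c}+T^{-C}\delta^c .
\end{equation}

(Step 2: Smallness in $L^2$.) Let $\tau=\delta^{c_1}$, with $c_1$ so small that the last terms in \eqref{e1} and \eqref{e3} are $\lesssim\tau$ for $T\ge\tau/2$. Once $T_1$ has been fixed, a large $C_2$ ensures $\tau\le T_1/3$. Put $Y=\sup_{[\tau,T_1]}y$.

By \eqref{e3} with $T=\tau$, there is $s\in(\tau/2,\tau)$ with $y(s)\lesssim\tau^c$. Moreover, $\|y\|_{L^2(0,T)}\lesssim T^{1/2}(\tau^c+Y)$ for $\tau/2\le T\le T_1$. Sum \eqref{e1} over $T=2^{-i}T_1\ge\tau/2$ to get
\[
\int_{\tau/2}^{T_1}\|\psi\|_{L^2(\Omega)}\frac{\mathrm d\sigma}\sigma\le C\sum_TT^{-1/2}\|\psi\|_{L^2(\Omega^T)}\lesssim T_1^\gamma(\tau^c+Y)+\tau^{1/2}.
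\]
Thus \eqref{e2} gives $Y\lesssim\tau^c+T_1^\gamma Y$. We fix $T_1=M^{-C}$ so that the last term is absorbed. Then $y\lesssim\delta^c$ on $[T_1/3,T_1]$.

(Step 3: Smallness in $L^\infty$.) Choose $R=(M/\eta)^C$ such that $\int_{B_R}g\dd v\ge3/4$, and $|h|\le\eta\jv^{-\ell}$ for $|v|\ge R$. Then choose $\ve=(\eta/M)^{C'}$ with $\ve|B_R|\le1/4$ and $\ve\langle R\rangle^\ell\le\eta$.

Apply Lemma \ref{LDG} to $u=g-f$ on $(T_1/3,T_1)$, with $\Lambda$ a power of $M/\eta$. The source in \eqref{heq} is bounded by \eqref{gbound}. Where $\rho[f]\ge1/4$, the first alternative in \eqref{alt} holds by \eqref{prho}. Where $\rho[f]<1/4$,
\[
\int_{B_R}(g-f-\ve)_+\dd v\ge\frac34-\frac14-\frac14 ,
\]
so the second alternative holds. Step 2 gives the required smallness if $C_2$ is large.

Hence $f\ge g-\ve$ on $(2T_1/3,T_1)\times\Omega\times B_R$, and $\rho[f]\ge1/2$ at these times. The lemma now applies to $f-g$ on $(2T_1/3,T_1)$. By weak continuity, $|h_{T_1}|\le\ve$ on $\Omega\times B_R$, which finishes the proof.
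\end{proof}

\subsection{Proof of Theorem \ref{T2}}

We may take $\ve$ so small that $\|h_t\|_\ell\le\ve$ implies $\rho[f]\ge1/2$, $|A[f]|\le C$ and $|\psi|\le C\|h_t\|_\ell$. By \eqref{gbound}, there is $T\ge1$ with $\|g_T-\mu\|_\ell\le\ve/2$. As long as $\|h\|_\ell\le\ve$ after time $T_1$, Lemma \ref{Llin}(2) and \eqref{gbound} give
\[
\|h_t\|_\ell\le(t/T_1)^{CK}e^{CKt}\|h_{T_1}\|_\ell .
\]
Apply Proposition \ref{Player} with $\eta=M^{-N'}$. If $N'$ is large in terms of $\Omega,m,\ell,K,\ve$, the right side is at most $\ve/2$ on $[T_1,T]$. By continuity, this bound holds as long as the solution exists in that interval. Since $A[f]$ is bounded there, Lemma \ref{Llin}(2) also gives $\|f_t\|_m\le2Me^{CT}$. \qed

\section{On the close-to-Maxwellian regime}

\subsection{Setup of the problem}

Fix a norm $|\cdot|$ on the finite-dimensional space $\cI$. The map sending $\varphi\in\cI$ to the invariants of $e^\varphi\mu$ has an invertible Gram matrix as its differential at $0$. Hence, if $\|f_0-\mu\|_\ell\le\ve_0$ is small, there is an equilibrium $\cM=e^\varphi\mu$ with the invariants of $f_0$ and $|\varphi|\le C\ve_0$.

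Now put $h=f-\cM$ and $\psi=A[f]-A[\cM]$. The invariants of $h$ vanish, and
\begin{equation}\label{hM}
\cT h=Q_{A[f]}h+Q_\psi\cM .
\end{equation}
As long as $|\varphi|$ and $\|h\|_\ell$ are small, we have $\rho[f]\ge2/3$, $|A[f]|\le C$ and $|Q_\psi\cM|\le C|U[h]|\mu^{1/2}$. Let $k\in\{\ell,m\}$. For a large fixed $R$, \eqref{weight} and the inequality $k>d+2$ give
\[
Q_{A[f]}\jv^{-k}\le(-1+C\mathbf 1_{B_R})\jv^{-k},\qquad
\|Q_\psi\cM\|_k\le C\|h\|_{L^\infty(\Omega\times B_R)}+\tfrac12\|h\|_k .
\]
Compare $\pm h$ with $z(t)\jv^{-k}$, where $z'=-z+C\|h\|_{L^\infty(\Omega\times B_R)}+\frac12\|h\|_k$. The term containing $\mathbf 1_{B_R}$ is harmless, since $z\jv^{-k}<|h|$ wherever the comparison could fail. We obtain
\begin{equation}\label{tail}
\|h_t\|_k\le e^{-(t-s)/2}\|h_s\|_k+C\int_s^te^{-(t-\sigma)/2}\|h_\sigma\|_{L^\infty(\Omega\times B_R)}\dd\sigma .
\end{equation}

\subsection{Ancient solutions of the linearized equation}

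The differential of $A[\cdot]$ at $\mu$ is $A'u=(E[u]/d,\rho[u],j[u])$. The linearized collision operator is therefore
\[
\mathcal Lu=Q_{A_*}u+j[u]\cdot v\mu+\big(E[u]/d-\rho[u]\big)(|v|^2-d)\mu .
\]
In $L^2(\mu^{-1}\mathrm dv)$ it vanishes on the span of $\mu,v_i\mu,|v|^2\mu$. On the orthogonal complement it equals $Q_{A_*}$, and the Hermite expansion shows that it is at most $-I$ there. We write $u^\perp$ for the projection onto this complement.

\begin{lemma}\label{LLiou}
Let $u$ be an energy solution of $\cT u=\mathcal Lu$ on $(-\infty,0)$, with $\|u_t\|_\ell\le1$ and vanishing invariants. Then $u=0$.
\end{lemma}

\begin{proof}
We have $Q_{A_*}e^{-3|v|^2/8}=(\frac d4-\frac3{16}|v|^2)e^{-3|v|^2/8}$. For $t\ge s$, the function
\[
Ce^{-3|v|^2/8}+e^{-(t-s)}\jv^{-\ell}
\]
thus dominates $|u|$ on a large ball, and is a barrier for $\pm u$ outside it. Letting $s\to-\infty$ gives $|u|\le Ce^{-3|v|^2/8}$.

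We may therefore perform the energy estimate in $L^2(\cO,\mu^{-1})$, which gives $\ddt\|u\|^2\le-2\|u^\perp\|^2$. In particular $\int_{-\infty}^0\|u^\perp\|^2\dd t<\infty$. By Section \ref{Scomp}, a subsequence of the translates $u(\cdot-n)$ converges strongly in $L^2((-1,0)\times\cO,\mu^{-1})$. The limit has the form $(a_0+b\cdot v+a_2|v|^2)\mu$, and it solves the free transport equation with specular reflection. By Lemma \ref{Lclass} it belongs to $\cI\mu$. Its invariants vanish, so it is zero. Since $\|u_t\|$ is nonincreasing, $u=0$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

We claim that there are $T_0,\ve>0$ such that
\begin{equation}\label{contr}
|\varphi|+\sup_{[t-T_0,t]}\|h\|_\ell\le\ve\quad\Longrightarrow\quad\|h_t\|_\ell\le\frac12\sup_{[t-T_0,t]}\|h\|_\ell .
\end{equation}
Otherwise there are solutions on $[-n,0]$ with $\varphi^n\to0$, $\eta_n=\sup\|h^n\|_\ell\to0$, and $\|h^n_0\|_\ell>\eta_n/2$. Put $u^n=h^n/\eta_n$. Then $A[f^n]\to A_*$ and $\psi^n/\eta_n-A'u^n\to0$ uniformly.

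By \eqref{hM} and the energy estimate, $\nabla u^n$ is bounded in $L^2_{\rm loc}$. A subsequence of $u^n$ thus converges in $L^2$ on bounded time intervals. Its limit satisfies the hypotheses of Lemma \ref{LLiou}, and is zero. Lemma \ref{LDG}, applied to $\pm u^n$, shows that $u^n\to0$ uniformly on $[-2,0]\times\Omega\times B_R$. Then \eqref{tail} gives $\limsup\|u^n_0\|_\ell\le e^{-1}$, a contradiction.

Estimate \eqref{tail} also gives $\|h_t\|_\ell\le e^{C(t-s)}\|h_s\|_\ell$ while $h$ is small. For small $\ve_0$, the hypothesis of \eqref{contr} therefore holds with $\ve/2$ on $[0,T_0]$. By \eqref{contr} and continuity, it holds at all later times. The supremum of $\|h\|_\ell$ is then at least halved from each interval $[nT_0,(n+1)T_0]$ to the next. So $\|h_t\|_\ell\le Ce^{-\lambda t}\|h_0\|_\ell$ for some $\lambda\in(0,1/2)$. Inserting this into \eqref{tail} with $k=m$ proves the theorem. \qed

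\subsection{Exponential weights}\label{Sexp}

We prove Remark \ref{Rexp}. Put $\phi_a=e^{-a\jv^\tau}$. For $a$ bounded and $A$ bounded,
\[
Q_A\phi_a=\Big(p\,a^2\tau^2\jv^{2\tau-2}-\rho\,a\tau\jv^\tau+O\big(1+\jv^{\tau-1}\big)\Big)\phi_a .
\]
Thus $Ce^{Ct}\phi_{a(t)}$ is a supersolution if $a(t)=a_0e^{-Ct}$. It bounds the approximate solutions in the proof of Theorem \ref{T1}, and hence $f$.

By \eqref{decay}, $p[f]/\rho[f]\to\theta[\cM]$ uniformly. Fix a large $T$ and let $a_1=\min(\gamma,a(T))$. There are $c,R>0$ such that
\[
Q_{A[f]}\phi_a\le-2c\jv^\tau\phi_a\qquad\text{for }t\ge T,\ |v|\ge R,\ a\in[a_1,\gamma].
\]
The source in \eqref{hM} is at most $Ce^{-\lambda t}\phi_\gamma$. For large $B$ and $R$, the function
\[
Be^{-\lambda t}\phi_{\min(\gamma,\,a_1+c(t-T))}
\]
is therefore a barrier for $\pm(f-\cM)$ outside $B_R$. It dominates $|f-\cM|$ inside $B_R$ and at time $T$. Lemma \ref{Llin}(1) gives the claim. \qed

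\subsection{Proof of Corollary \ref{C5}}

Apply the chain rule to $(f+\ve)\log(f+\ve)-\ve\log\ve$, and let $\ve\to0$. With $F=p\nabla f+(\rho v-j)f$, this gives
\[
\iiint_{\cO^T}\frac{|F|^2}{pf}=\iint_{\Omega^T}\Big(p\int\frac{|\nabla f|^2}f\dd v-d\rho^2\Big)\le\iint_\cO f_0\log f_0-\iint_\cO f_T\log f_T\le C .
\]
So $F\in L^2(\R_+\times\cO)$. Along some $t_n\to\infty$, the translates $f(t_n+\cdot)$ converge to a bounded solution $f^\infty$ on $\R\times\cO$ whose flux $F$ vanishes. Thus $\cT f^\infty=0$, and $f^\infty(t,x,\cdot)$ is a Maxwellian or zero for almost every $(t,x)$.

For a ball $B\subset\Omega$, almost every $t'$, and almost every $(t,x)\in\R\times B$, free transport gives
\[
\rho[f^\infty](t,x)\ge|t-t'|^{-d}\int_Bf^\infty\Big(t',x',\frac{x-x'}{t-t'}\Big)\dd x' .
\]
For $t\ne t'$ the right side is lower semicontinuous in $(t,x)$. It is positive if $B$ carries mass at time $t'$. Since the total mass is positive and $\Omega$ is connected, $\rho[f^\infty]$ is locally bounded below.

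Together with the bound on $\|f^\infty\|_m$, this shows that $\log f^\infty=a_0+b\cdot v+a_2|v|^2$ has locally bounded coefficients. By Lemma \ref{Lclass} and specular reflection, $f^\infty$ is an equilibrium, and its invariants identify it as $\mu$. Hence $\|f_{t_n}-\mu\|_*\to0$. For large $n$, Theorems \ref{T2} and \ref{T3} apply from time $t_n$, with $g_0=\mu$. \qed

\section{On uniqueness}

\subsection{A gradient bound}

Let $\mathsf Q_r=(-r^2,0]\times B_{r^3}\times B_r$. Consider a weak solution, with $\nabla u\in L^2$, of
\begin{equation}\label{loc}
\cT u=\nabla\cdot(a\nabla u)+B\cdot\nabla u+S\quad\text{in }\mathsf Q_1,
\end{equation}
where $a$ is symmetric, $\Lambda^{-1}I\le a\le\Lambda I$, and $|B|,|S|,|u|\le\Lambda$. The H\"older estimate of \cite{GIMV} states that $\|u\|_{C^\alpha(\mathsf Q_{1/2})}\le C$, where $\alpha,C>0$ depend only on $d$ and $\Lambda$.

The next lemma belongs to the theory of \cite{BB,DY,HW}. We include a proof of the form that we need.

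\begin{lemma}\label{Lgrad0}
If in addition $a=a(t,x)$ and $|a(t,x)-a(t,x')|\le\Lambda|x-x'|^\alpha$ for some $\alpha\in(0,1]$, then $|\nabla u|\le C(d,\Lambda,\alpha)$ in $\mathsf Q_{1/2}$.
\end{lemma}

\begin{proof}
Extend $a$ to all $x$, keeping its bounds. Let $V$ be the energy solution of $\cT V-\nabla\cdot(a\nabla V)=H$ in $(-1,0)\times\R^{2d}$, with zero datum and $H$ compactly supported. We claim that
\begin{equation}\label{boot}
\|\nabla V\|_{L^{q'}}\le C\|H\|_{L^q},\qquad2\le q<q'\le\infty,\quad\frac1q-\frac1{q'}<\frac1{4d+2}.
\end{equation}
By approximation and uniqueness, we may assume that $a$ and $H$ are smooth. Then $\nabla V\in L^2\cap L^\infty$.

Fix $z_0=(t_0,x_0,v_0)$ and freeze the coefficient as $a_0(t)=a(t,x_0+(t-t_0)v_0)$. The corresponding fundamental solution $\mathcal K(z_0;t,x,v)$ is Gaussian. With $s=t_0-t$, its covariance lies between $\Lambda^{-1}$ and $\Lambda$ times that of $P_s$. Also $|a-a_0|\le\Lambda|x-x_0+sv_0|^\alpha$. Let $\mathcal K'$ be the kernel of the Kolmogorov semigroup $P'_s$ with a sufficiently large constant diffusivity. Then
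\[
|\nabla_{v_0}\mathcal K|\le Cs^{-1/2}\mathcal K',\qquad|a-a_0|\,|\nabla_{v_0}\nabla_v\mathcal K|\le Cs^{-1+3\alpha/2}\mathcal K' .
\]
Duhamel's formula gives
\[
|\nabla V(t)|\le C\int_0^{t+1}\Big(s^{-1+3\alpha/2}P'_s|\nabla V(t-s)|+s^{-1/2}P'_s|H(t-s)|\Big)\dd s .
\]
The first term is absorbed in $L^{q'}$ after inserting a weight $e^{-\beta t}$ with $\beta$ large. The second is bounded by Young's inequality in time, since $\|P'_s\|_{L^q\to L^{q'}}\le Cs^{-2d(1/q-1/q')}$. This proves \eqref{boot}.

For a cutoff $\chi$, the function $V=\chi u$ has $|H|\le C(1+|\nabla u|)$ on the support of $\chi$. Start from the local energy estimate and apply \eqref{boot} finitely many times on shrinking cylinders.
\end{proof}

\begin{lemma}\label{Lgrad}
A non-degenerate solution $g$ on $[0,T]$, $T\le1$, satisfies $|\nabla g|\le Ct^{-1/2}\jv^2$. The constant depends only on $\Omega$, $m$, $\sup\|g\|_m$ and $\inf\rho[g]$.
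\end{lemma}

\begin{proof}
By \eqref{mirror}, $\wt g$ solves an equation of the form \eqref{loc} in each chart, with $a=\wt p\,(L^TL)^{-1}$, $|B|\le C\jw^2$ and $|S|\le C$. Given $(t_0,y_0,w_0)$ in a slightly smaller chart, let $r=c\sqrt{t_0}\langle w_0\rangle^{-2}$. The function
\[
u(t,y,w)=\wt g\big(t_0+r^2t,\ y_0+r^2tw_0+r^3y,\ w_0+rw\big)
\]
solves \eqref{loc} with a uniform constant $\Lambda$. The H\"older estimate yields
\[
|\wt g(t,y,w)-\wt g(t,y',w)|\le C\big(|y-y'|\,t^{-3/2}\jw^6\big)^\alpha .
\]
Interpolate with $|\wt g|\le C\jw^{-m}$ and integrate in $w$. For a smaller $\alpha$, this gives
\[
|a(t,y)-a(t,y')|\le C\big(|y-y'|\,t^{-3/2}\big)^\alpha .
\]
Since $r^3\le Ct_0^{3/2}$, Lemma \ref{Lgrad0} applies to $u$ with uniform constants. Hence $|\nabla\wt g|\le C/r$.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}

Let $f,g$ be the two solutions, on a compact time interval. It suffices to prove that they agree on $[0,T]$ for some $T$ depending only on their upper and lower bounds, since the argument can then be iterated.

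Put $h=f-g$ and $\psi=(\psi_p,\psi_\rho,\psi_j)=A[f]-A[g]$. Then $|\psi|\le C|U[h]|$, and \eqref{heq} holds. Choose $d+2<k<m-1$, let $\ve=m-1-k$, and set
\[
W=\jv^kh,\qquad G=\jv^mg,\qquad\Xi=|\psi|\jv^{-\ve},\qquad D=1+|\nabla G| .
\]
The function $G$ is bounded, $|W|\le C\jv^{-1-\ve}$, and $D\le Ct^{-1/2}\jv^{m+2}$ by Lemma \ref{Lgrad}.

(Step 1: The weighted equations.) We have
\begin{align*}
\cT W&=p[f]\Delta W+B_f\cdot\nabla W+c_fW+\nabla\cdot F+S,\\
\cT G&=p[g]\Delta G+B_g\cdot\nabla G+c_gG,
\end{align*}
where $F=\jv^k\big(\psi_p\nabla g+(\psi_\rho v-\psi_j)g\big)$ and $S=-k\jv^{-2}v\cdot F$. The drift $B_f$ equals $\rho[f]v-j[f]-2kp[f]\jv^{-2}v$, and $B_g$ is analogous, with $m$ in place of $k$. The functions $c_f$, $c_g$ and $\nabla\cdot B_f$ are bounded, and
\begin{equation}\label{FS}
|F|+|S|\le C\,\Xi D,\qquad|W|\,|B_f-B_g|\le C(|W|+\Xi).
\end{equation}

(Step 2: An $L^q$ estimate.) Fix $q\ge2$ large, with $q\ve>2m+4+d$ in particular. By Lemma \ref{Lgrad}, applied to both solutions, all integrals below then converge for $t>0$. Let $Z=|W|^q$ and $\Theta=1+\kappa G^2$, where $\kappa\in(0,1]$ is small. The chain rule gives
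\begin{align*}
&\ddt\iint Z\Theta+\iint\Big(q(q-1)p[f]\,\Theta|W|^{q-2}|\nabla W|^2+2\kappa p[g]\,Z|\nabla G|^2\Big)\\
&\quad=\iint\Big(-(p[f]+p[g])\nabla Z\cdot\nabla\Theta+Z(B_g-B_f)\cdot\nabla\Theta+O(Z)\Big)\\
&\qquad+q\iint\Big(\Theta|W|^{q-2}WS-F\cdot\nabla\big(\Theta|W|^{q-2}W\big)\Big).
\end{align*}
By \eqref{FS}, the integrand on the right is at most
\[
C\kappa|W|^{q-1}|\nabla W||\nabla G|+CZD+C|W|^{q-2}|\nabla W|\,\Xi D+C|W|^{q-1}\Xi D^2,
\]
with $C$ independent of $\kappa$. For small $\kappa$, the first term is at most half of the two dissipative terms. Fix such a $\kappa$. By Young's inequality, the other terms are bounded by the remaining half plus $C(Z+\Xi^qD^2)$. Our choice of $q$ makes $\jv^{-q\ve+2m+4}$ integrable. Therefore
\begin{equation}\label{Lq}
\ddt\iint Z\Theta\le C\iint Z+\frac Ct\|\psi\|_{L^q(\Omega)}^q .
\end{equation}

(Step 3: Conclusion.) Energy solutions are strongly continuous in $L^2_{\rm loc}$, so $\|W_t\|_{L^q}\to0$ as $t\to0$. Put $Y=\sup_{t\le T}\|W_t\|_{L^q}^q$. The right side of \eqref{heq} has the form $\sum\p^\alpha G_\alpha$, with $\|G_\alpha\|_{L^q}\le C\|W\|_{L^q}$. Lemma \ref{Lav} gives
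\[
\|\psi\|_{L^q(\Omega^t)}^q\le Ct^{1+q\gamma}Y\qquad\text{for }t\le T .
\]
Summing over dyadic intervals, we find
\[
\int_0^T\|\psi\|_{L^q(\Omega)}^q\frac{\mathrm dt}t\le CT^{q\gamma}Y .
\]
Integration of \eqref{Lq} now yields $Y\le C(T+T^{q\gamma})Y$. Hence $Y=0$ for small $T$. \qed

\end{document}
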